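# Fourier's law for a chain of colliding particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the chain of Huveneers, in which point particles are confined to cells overlapping by $\epsilon$, collide elastically with their neighbors, and have their velocities reversed at random times. We first identify the limit $\epsilon\to0$ for arbitrary energies. No diophantine condition is needed, and for commensurate speeds the exchange rate is reduced by an explicit factor. We then keep $\epsilon\in(0,1/2)$ fixed and let the chain grow. When two energies are present, the energy profile converges under diffusive scaling to the solution of a nonlinear heat equation. With more energies, all limit points solve a diffusion system. For two energies we also show that the diffusivity is asymptotic to $\epsilon$ times the exchange rate, so that the limits of rare collisions and of large size commute.

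## 1 Introduction

A solid whose temperature is not uniform carries a heat current $J=-\kappa(T)\nabla T$, and its energy density then obeys a nonlinear heat equation. Deriving this from Hamiltonian mechanics is an open problem [BLR]. It remains hard when an energy conserving noise is added.

One of the mildest noises is the random reversal of velocities. For harmonic chains it leads to the heat equation [Si, KOS], and a chaotic deterministic force can play a similar role [CLO]. These results rely on the linearity of the chain. For anharmonic chains with reversals, the Green–Kubo formula is known to exist [BO], but the current is not a gradient. Varadhan's method for such systems [V, KL] requires a spectral gap for the noise and a sector condition, and reversals provide neither. With a stronger noise, acting also on positions, Olla and Sasada obtained the equilibrium fluctuations [OS].

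Gaspard and Gilbert [GG] proposed to split the problem in two. One first sends the coupling to zero, which should give a Markov process for the energies, and then takes the hydrodynamic limit of that process. The first step was achieved for smooth interactions in [LO, DL], and a billiard version is studied in [BGNST]. The agreement of this procedure with the conductivity at small fixed coupling is examined, in part formally, in [BHLLO].

Huveneers [H] carried out the first step for a chain with collisions and reversals, assuming that all ratios of speeds are diophantine. He conjectured that the result survives without this assumption, with a smaller rate for rational ratios. He also expressed the hope that the two-step procedure could be avoided in this model. We know of no later progress on either question.

This paper answers both. Theorem 1 proves the conjecture and gives the rate. Theorem 2 is the hydrodynamic limit at fixed overlap, with no smallness assumption. Theorem 3 shows that, for two energies, the two-step procedure predicts the right diffusivity to leading order. The main observation is that a reflecting wall placed in the middle of a cell splits the chain into independent parts and yet only reverses velocities. Its effect can therefore be controlled by the noise.

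Section 2 contains the model and the results, and Section 3 the basic facts on the dynamics. Theorem 1 is proved in Section 4. Theorem 2 is proved in Section 5, assuming Lemma 2 and Proposition 3. The proposition, which is the heart of the matter, is proved in Section 6, and the lemma in Section 7. Section 8 proves Theorem 3.

## 2 Model and results

### 2.1 The model

Fix $0<\epsilon<1/2$, $\lambda>0$ and energies $0<\mathsf e_1<\dots<\mathsf e_{N'}$. Particle $k\in\{1,\dots,N\}$ has state $X_k=(q_k,p_k)$, and its energy $e_k=p_k^2/2$ is one of the $\mathsf e_\alpha$. The positions range over
$$\mathbf Q^\epsilon=\{\mathbf q\in[0,1]^N:\ q_{k+1}\ge q_k-1+\epsilon\ \text{ for } k<N\}.$$
The particles move freely, with three exceptions.

1. Particle $k$ is reflected at $q_k=0$ and at $q_k=1$.
2. When $q_{k+1}=q_k-1+\epsilon$, particles $k$ and $k+1$ collide and exchange their velocities.
3. Each velocity is flipped, $p_k\to-p_k$, at the times of an independent Poisson process of rate $\lambda$.

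The uniform probability measure $\mathsf G$ on the phase space is invariant. We write $\sigma_k$ for the sign of $p_k$, and $\eta_k\in\mathbb R^{N'}$ for the vector with components $1\{e_k=\mathsf e_\alpha\}$.

### 2.2 The results

For two speeds $v,v'$, let $\gcd(v,v')$ be the largest $d>0$ such that $v/d$ and $v'/d$ are integers. Set $\gcd(v,v')=0$ if $v/v'$ is irrational. With $\tanh\infty=1$, define
$$\gamma(v,v')=\tfrac12\max\{v,v'\},\qquad \Gamma(v,v')=\gamma(v,v')\,\tanh\frac{2\lambda}{\gcd(v,v')}.$$
For a function $\varphi$ of $\mathbf e=(e_1,\dots,e_N)$, let $\nabla_k\varphi(\mathbf e)=\varphi(\mathbf e^k)-\varphi(\mathbf e)$, where $\mathbf e^k$ is $\mathbf e$ with $e_k$ and $e_{k+1}$ exchanged. Put $\mathcal E^\epsilon(t)=\mathbf e(t/\epsilon)$ for $0\le t\le1$.

**Theorem 1.** *Fix $N$ and let $\epsilon\to0$. Assume that the initial law is at most $K\mathsf G$, with $K$ independent of $\epsilon$, and that the law of $\mathcal E^\epsilon(0)$ converges.*

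1. *The finite-dimensional distributions of $\mathcal E^\epsilon$ converge to those of the Markov process with generator*
$$\mathcal L\varphi=\sum_{k=1}^{N-1}\Gamma\big(\sqrt{2e_k},\sqrt{2e_{k+1}}\big)\,\nabla_k\varphi .$$
2. *If all ratios of distinct speeds are irrational, the convergence holds in the Skorokhod space.*
3. *If $N=2$ and the two particles have distinct speeds with rational ratio, it does not hold in the Skorokhod space.*

We now fix $\epsilon$ and let $N\to\infty$. Let $\Sigma$ be the simplex of probability vectors in $\mathbb R^{N'}$, fix $T>0$, and set
$$\pi^N_t=\frac1N\sum_{k=1}^N\eta_k(N^2t)\,\delta_{k/N},\qquad 0\le t\le T .$$
Given a matrix function $D$ on $\Sigma$, consider the equation
$$\partial_t\rho=\partial_x\big(D(\rho)\,\partial_x\rho\big)\ \text{ on }(0,1),\qquad \text{no flux at }x=0,1,\qquad\rho(0)=\rho_0. \tag{2.1}$$
A *weak solution* is a $\Sigma$-valued function $\rho$, weakly continuous in time, with $\rho(0)=\rho_0$ and $\partial_x\rho\in L^2$. We require that $m(t,x)=\int_0^x\rho(t,y)\,dy$ satisfy $\partial_tm=D(\rho)\partial_x\rho\in L^2$, and that $m(t,1)$ be constant.

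**Theorem 2.** *For every $\epsilon\in(0,1/2)$ there is a matrix function $D=D_\epsilon$ on $\Sigma$, continuous on each open face, with the following property. Assume that the initial laws have relative entropy at most $C_0N$ with respect to $\mathsf G$, and that $\pi^N_0\to\rho_0(x)dx$ weakly in probability.*

1. *The laws of $\pi^N$ are tight, and every limit point is concentrated on weak solutions of (2.1).*
2. *Let $N'=2$, and identify $\rho$ with its second component. Then $D$ is a bounded, continuous, strictly positive scalar function on $(0,1)$, and (2.1) has a unique weak solution $\rho$. Moreover $\pi^N_t\to\rho(t,x)dx$ weakly, uniformly in $t\le T$, in probability.*

**Theorem 3.** *If $N'=2$, then*
$$\lim_{\epsilon\to0}\ \sup_{0<\rho<1}\Big|\frac{D_\epsilon(\rho)}{\epsilon}-\Gamma\big(\sqrt{2\mathsf e_1},\sqrt{2\mathsf e_2}\big)\Big|=0 .$$

### 2.3 Remarks

**Remark 1.** The theorem of [H] is the case of Theorem 1 with diophantine ratios and uniform initial positions. For commensurate speeds, a pair that has collided does so again after a time close to $2/\gcd(v,v')$, unless a flip intervenes. Collisions thus come in clusters of geometric size, and only odd clusters transfer energy. This explains the hyperbolic tangent. For the speeds 1 and 2 discussed in [H], the rate is $\tanh 2\lambda$.

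**Remark 2.** For $N'=2$ the energy density is $\mathsf e_1+(\mathsf e_2-\mathsf e_1)\rho$, so (2.1) is the heat equation. The entropy condition allows any prescribed initial energies, with uniform positions and signs.

**Remark 3.** By Theorem 3 and the computation in Subsection 5.6, the solution at time $t/\epsilon$ converges weakly, as $\epsilon\to0$, to the solution of $\partial_t\rho=\Gamma\partial_x^2\rho$. This is also the hydrodynamic equation of the exclusion process given by Theorem 1. In this sense the two limits commute.

**Remark 4.** For $N'\ge3$ we do not prove that weak solutions of (2.1) are unique. In that case Theorem 2 gives convergence only along subsequences.

### 2.4 Notations

**Constants.** Constants $c,C>0$ may depend on $\lambda$ and on the energies. In Section 4 they may depend on $N$ and $K$, but not on $\epsilon$. In Sections 5 and 6 they may depend on $\epsilon$, but not on $N$.

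**Functions.** A function is *local* if it depends on finitely many particles. The shift by $k$ sites is $\tau_k$, and $X_\Lambda=(X_k)_{k\in\Lambda}$. Identities between functions hold Lebesgue almost everywhere, for all values of the energies.

**Flips.** $F_k$ is the flip of $p_k$, and $R$ is the flip of all velocities. The operator $O_kf=\frac12(f-f\circ F_k)$ projects on functions that are odd in $\sigma_k$. We put $Sf=\sum_k(f\circ F_k-f)=-2\sum_kO_kf$.

## 3 The dynamics

### 3.1 The deterministic flow

Let $\Phi_t$ be the flow without flips. We discard the null set of trajectories on which a particle undergoes two shocks at once. We call $(\epsilon,1-\epsilon)$ the *core* of a cell. A particle in the core cannot collide, and crossing the core takes at least the time $t_0=(1-2\epsilon)/\sqrt{2\mathsf e_{N'}}$.

A pair $(X_0,X_1)$ with speeds $(v,v')$ can be unfolded into a point $(x,y)\in(\mathbb R/2\mathbb Z)^2$ with $|x|=1-q_0$ and $|y|=q_1$. Here $|\cdot|$ is the distance to $2\mathbb Z$. Between collisions this point moves with velocity $(v,v')$, and a flip changes the sign of one coordinate. The forbidden region $|x|+|y|<\epsilon$ is convex. Hence, without flips, two collisions of the same pair are at least $t_0$ apart.

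In a time less than $t_0$, no particle meets both of its neighbors. Its motion during that time is determined by its own initial state and those of its neighbors. This defines $\Phi_t$ on the infinite chain as well.

We often use the following *balance identity*, which expresses stationarity. If a bounded function is Lipschitz along trajectories except for jumps at shocks, then the mean of its derivative and the mean rate of its jumps add up to zero. For a pair with given speeds, under Lebesgue measure with averaged signs, collisions occur at rate
$$\tfrac14\sum_{\text{signs}}\epsilon\,(p_0-p_1)_+=\epsilon\,\gamma(v,v'). \tag{3.1}$$

### 3.2 Invariant measures

For $\rho\in\Sigma$, define a measure $\mu_\rho$ on the infinite chain as follows. The energies, signs and positions are three independent families. The $\eta_k$ are i.i.d. with mean $\rho$, and the signs are i.i.d. and uniform. The law of the positions is the infinite-volume limit of the uniform measure on $\mathbf Q^\epsilon$. The measure $\mu_\rho$ is invariant under shifts, flips and $\Phi_t$. We denote by $E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ its expectation, scalar product and $L^2$ norm, and add an index $\rho$ when needed.

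The positions form a Markov chain, also when conditioned on the positions outside an interval. Each transition density is proportional to $h(q')1\{q'\ge q-1+\epsilon\}$, with $h$ nonincreasing and constant on $[0,1-\epsilon]$. So every transition kernel satisfies
$$K(q,\cdot)\ge(1-\beta)K(1,\cdot),\qquad\beta=\epsilon/(1-\epsilon)<1, \tag{3.2}$$
and a symmetric bound holds from right to left. This gives exponential mixing, and also the existence of the infinite-volume limit.

For any kernel and any initial law,
$$K(q,\cdot)\ge(1-b)\nu\ \text{ for all }q\quad\Longrightarrow\quad\operatorname{Var}(Kf)\le b\operatorname{Var}(f). \tag{3.3}$$
Indeed, write $K=(1-b)\nu+bK'$. For every constant $a$, we have $\operatorname{Var}(Kf)\le b^2EK'(f-a)^2\le b\,EK(f-a)^2$.

For a finite interval $\Lambda$, let $\mathcal G_\Lambda$ be the $\sigma$-field generated by $X_{\Lambda^c}$ and $\sum_{k\in\Lambda}\eta_k$. The conditional expectation $E[\,\cdot\,|\mathcal G_\Lambda]$ is a uniform average. It does not depend on $\rho$, and it preserves bounded local functions.

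### 3.3 The generator

Let $\mathcal D$ be the algebra of bounded local functions $g$ that are Lipschitz along the trajectories of $\Phi_t$, with bounded derivative $Ag$. For $g\in\mathcal D$, Dynkin's formula holds with
$$L=A+\lambda S .$$
The space $\mathcal D$ is invariant under the flow. It is dense in $L^2(\mu_\rho)$, since it contains the time averages of bounded local functions. It is therefore a core for the skew-adjoint generator of the flow, which we also call $A$.

If the sites on which $g\in\mathcal D$ depends lie in $\Lambda$ together with their neighbors, then
$$E[Lg\,|\,\mathcal G_\Lambda]=0. \tag{3.4}$$
To see this, freeze the particles outside $\Lambda$ and treat them as walls. The resulting flow preserves the conditional measure, and gives the same $g\circ\Phi_t$ for $t<t_0$.

Put $\kappa=(1-2\epsilon)/6$ and $I=[\frac12-\kappa,\frac12+\kappa]$. Let $\chi$ be a fixed smooth probability density, rescaled so as to be supported in $I$, and let $\theta(q)=\int_0^q\chi$. Define
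$$j_k=p_k\chi(q_k)\eta_k,\qquad\hat\eta_k=\theta(q_k)\eta_k+(1-\theta(q_{k+1}))\eta_{k+1}.$$
The components of $\hat\eta_k$ belong to $\mathcal D$, and
$$L\hat\eta_k=j_k-j_{k+1},\qquad L\,\theta(q_0)=p_0\chi(q_0). \tag{3.5}$$
We write $j=j_0$ and $\nabla\eta=\eta_1-\eta_0$.

### 3.4 Walls

Inserting a *wall* at $s\in I$ in cell $k$ means that particle $k$ is also reflected at $q_k=s$, from either side. The new dynamics preserves $\mu_\rho$. Given the side on which particle $k$ lies, the two groups of particles separated by the wall are independent under $\mu_\rho$, and they evolve independently.

## 4 Proof of Theorem 1

### 4.1 A corrector for two particles

Consider two particles with speeds $v\ne v'$, in either order. We extend functions by zero to the forbidden region. The symbol $\int$ denotes the integral over positions, averaged over signs, for a fixed order. When a function jumps at collisions, $A$ denotes its derivative between collisions.

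**Lemma 1.** *There are functions $u,w$ of $(X_0,X_1)$, and numbers $\Gamma_\epsilon$ tending to $\Gamma(v,v')$, such that the following holds.*

1. *For every function $\varphi$ of the energies, $\varphi+u\nabla_0\varphi$ is Lipschitz along trajectories, and $L(\varphi+u\nabla_0\varphi)=w\nabla_0\varphi$.*
2. *We have $|w|\le C\epsilon$, and $\int w=\epsilon\Gamma_\epsilon$ for both orders.*
3. *We have $|u|+|Au|\le C$. For $i=0,1$, $\int(|u|+|Au|)\,dq_i\le C\epsilon$ uniformly in the other variables.*

*Proof.* Let $t_1<t_2<\dots$ be the collision times of $\Phi_tX$, and let $n(t)$ count those up to time $t$. Set
$$u_1=\sum_{n\ge1}(-1)^{n-1}e^{-2\lambda t_n},\qquad w_1=\lambda(u_1\circ F_0+u_1\circ F_1),$$
$$u_2=\int_0^\infty e^{-2\lambda t}(-1)^{n(t)}\,w_1\circ\Phi_t\,dt,\qquad w=\lambda(u_2\circ F_0+u_2\circ F_1),$$
and $u=u_1+u_2$. At a collision $u_1$ becomes $1-u_1$, while $u_2$ and $\nabla_0\varphi$ change sign. So $\varphi+u\nabla_0\varphi$ does not jump. Between collisions, $Au_1=2\lambda u_1$ and $Au_2=2\lambda u_2-w_1$. This gives the first claim.

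In unfolded coordinates, $0\le u_1\le e^{-2\lambda t_1}\le C\bar u$, where
$$\bar u(x,y)=\frac1\epsilon\int_0^\infty e^{-2\lambda t}\,1\{|x+vt|\le2\epsilon,\ |y+v't|\le2\epsilon\}\,dt. \tag{4.1}$$
The function $\bar u$ is bounded, and its integral over either $x$ or $y$ is $O(\epsilon)$. Moreover,
$$\int_0^1\bar u(-x-vs,\,y+v's)\,ds\le C\epsilon .$$
Indeed, in the double integral over $(s,t)$, the two conditions constrain the independent variables $t-s$ and $t+s$. The same bound holds with the other coordinate flipped. A trajectory consists of boundedly many straight segments per unit time, so $|u_2|\le C\epsilon$. This proves the third claim and the bound on $w$.

It remains to compute $\int w$. By the balance identity for $u_2$, together with (3.1),
$$\int w=2\lambda\int u_2=\int w_1+O(\epsilon^2)=2\lambda\int u_1+O(\epsilon^2).$$
We show below that the value of $u_1$ just after a collision tends uniformly to a constant $a$. Its value just before then tends to $1-a$, and the balance identity for $u_1$ gives
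$$2\lambda\int u_1=\epsilon\gamma\,(1-2a)+o(\epsilon).$$

If a collision follows another after a time $t$, then $t\ge t_0$ and $(vt,v't)$ is within $2\epsilon$ of $2\mathbb Z^2$ in each coordinate. When $v/v'$ is irrational, this forces $t\to\infty$ as $\epsilon\to0$. Hence $a=0$.

When $v/v'$ is rational, the free motion has period $P=2/\gcd(v,v')$. The outgoing line, continued backwards, enters the forbidden region. So the next collision does occur, and for small $\epsilon$ it occurs after a time $P+O(\epsilon)$. Hence $a=e^{-2\lambda P}/(1+e^{-2\lambda P})$ and $1-2a=\tanh\lambda P$.

Finally, the two orders are exchanged by a reflection of the system, so they give the same $\Gamma_\epsilon$. $\square$

### 4.2 Finite-dimensional distributions

Let $u^{(k)},w^{(k)}$ be the functions of Lemma 1 for the pair $(k,k+1)$, set to zero when $e_k=e_{k+1}$. Given $\varphi$, put $\tilde\varphi=\varphi+\sum_ku^{(k)}\nabla_k\varphi$. All $L^1$ bounds below may be proved for the initial law $\mathsf G$, at the price of a factor $K$. In particular $\tilde\varphi-\varphi=O(\epsilon)$ in $L^1$ at every time.

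Between collisions, $L\tilde\varphi=\sum_kw^{(k)}\nabla_k\varphi$. At a collision of $(k,k+1)$, the sum $\varphi+u^{(k)}\nabla_k\varphi$ is continuous. Every other term $u^{(i)}$ depends on a position not involved in that collision. Integrating over this position and using (3.1), we see that the absolute jumps of $\tilde\varphi$ at collisions accumulate at mean rate $O(\epsilon^2)$. Over a time $1/\epsilon$ they contribute $O(\epsilon)$.

The function $f=\epsilon^{-1}\sum_kw^{(k)}\nabla_k\varphi-\mathcal L\varphi$ is bounded, and its average over positions and signs is $o(1)$. Over a time $\tau$, the stationary process agrees with the uncoupled one with probability $1-O(\epsilon\tau)$. The uncoupled process mixes exponentially at fixed energies, by [H, Section 6] or (7.1) below. So the average of $f$ over a time window of length $\tau\ge1$ has $L^1$ norm $O(\tau^{-1/2}+\epsilon\tau)+o(1)$. Take $\tau=\epsilon^{-1/2}$. Dynkin's formula then shows that
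$$\varphi(\mathcal E^\epsilon(t))-\varphi(\mathcal E^\epsilon(s))-\int_s^t\mathcal L\varphi(\mathcal E^\epsilon(t'))\,dt'$$
is a martingale increment, up to an error that is $o(1)$ in $L^1$ uniformly in $s,t$.

Let $Z$ be a bounded function of the path up to time $s$. The vector $\mathbb E[Z\,1\{\mathcal E^\epsilon(t)=\mathbf e\}]$ then solves the forward equation of $\mathcal L$ for $t\ge s$, up to $o(1)$. Gronwall's lemma and induction on the number of times prove the first claim.

### 4.3 The Skorokhod topology

Assume that all ratios are irrational, and start from $\mathsf G$. Let $n^\epsilon$ be the number of jumps of $\mathcal E^\epsilon$. Divide $[0,1]$ into $M$ equal intervals, and let $n^\epsilon_M$ count those at whose two ends $\mathcal E^\epsilon$ takes different values. Define $n$ and $n_M$ in the same way for the limit process.

Since $\Gamma=\gamma$, (3.1) gives $\mathbb En^\epsilon\to\mathbb En$. The first claim gives $\mathbb En^\epsilon_M\to\mathbb En_M$. The probability that some interval contains two jumps is therefore asymptotically at most $\mathbb E(n-n_M)$, which tends to zero as $M\to\infty$. The probability of a jump in the last interval is $O(1/M)$. Outside these events, the path is within Skorokhod distance $1/M$ of its discretization. These bounds extend to initial laws below $K\mathsf G$, and the second claim follows.

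In the situation of the third claim, a first collision occurs before the rescaled time $1/2$ with probability bounded below. With conditional probability bounded below, no clock rings during the next $P+1$ units of microscopic time, and a second collision follows. Two jumps are then $O(\epsilon)$ apart, which is incompatible with tightness. $\square$

## 5 Proof of Theorem 2

### 5.1 Fluxes

We say that a bounded local function $\phi$ has *flux* $r$ if
$$\phi=Lg+\sum_yr_y,\qquad r=\sum_y\tau_{-y}r_y. \tag{5.1}$$
Here $g\in\mathcal D$, the sums are finite, and each $r_y$ is bounded, local and odd in $\sigma_y$. A flux is odd in $\sigma_0$, and it is not unique.

**Lemma 2.** *Let $\phi$ be bounded and local, with $E[\phi|\mathcal G_\Lambda]=0$. Then $\phi$ has a flux $r$ such that $\|r\|_\rho\le C_{|\Lambda|}\|\phi\|_\rho$ for all $\rho$. The constant does not depend on how far the dependence of $\phi$ extends outside $\Lambda$.*

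**Proposition 3.** *There is a matrix function $D$ on $\Sigma$, continuous on each open face, with the following property. For every $\rho\in\Sigma$ and $\xi\in\mathbb R^{N'}$, the function $\xi\cdot(j+D(\rho)\nabla\eta)$ has fluxes of arbitrarily small norm $\|r\|_\rho$. If $N'=2$, then $D(\rho)$ reduces to a scalar with $0<D(\rho)\le C$ on $(0,1)$.*

We deduce Theorem 2 from these statements by the entropy method [GPV, V, KL]. In this section time is accelerated by $N^2$.

### 5.2 An entropy estimate

**Lemma 4.** *For $i\le M$ and $k\le N$, let $r^i_k(t,X)$ be bounded, piecewise continuous in $t$, and odd in $\sigma_k$. Then*
$$\mathbb E\max_{i\le M}\int_0^T\Big[\sum_kr_k^i-\frac1{2\lambda N}\sum_k(r^i_k)^2\Big]dt\le C_0+\frac{\log M}N .$$

*Proof.* Fix $i$. In $L^2(\mathsf G)$, since $r_k$ is odd and $r_k^2$ is even in $\sigma_k$,
$$N\langle f,r_kf\rangle=2N\langle O_kf,\,r_k(f-O_kf)\rangle\le2\lambda N^2\|O_kf\|^2+\frac1{2\lambda}\langle f,r_k^2f\rangle .$$
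As $A$ is skew-adjoint, the operator $N^2L+N\sum r_k-\frac1{2\lambda}\sum r_k^2$ is dissipative. By the Feynman–Kac formula, the exponential of $N$ times the integral has stationary expectation at most one. We conclude by bounding the exponential of the maximum by a sum, and applying the entropy inequality. $\square$

Applying the lemma to $\pm r_k/\sup|r|$ gives
$$\mathbb E\Big|\int_0^T\sum_kr_k\,dt\Big|\le C\sup|r| . \tag{5.2}$$
For a smooth $H$ with compact support in $[0,T]\times(0,1)$, write $H_k=H(t,k/N)$ and
$$Z_N(H,\phi)=\int_0^T\sum_kH_k\,\tau_k\phi\,dt .$$
If $\phi$ has flux $r$, then
$$Z_N(H,\phi)-Z_N(H,r)\to0\ \text{ in }L^1,\qquad \mathbb E|Z_N(H,\phi)|\le C_{H,\phi}. \tag{5.3}$$
Indeed, by Dynkin's formula, $N^2Z_N(H,Lg)$ is $O(N)$ plus a martingale of variance $O(N^3)$. Replacing $r_y$ by $\tau_{-y}r_y$ changes the coefficients $H_k$ by $O(1/N)$, which is negligible by (5.2).

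### 5.3 Tightness

For a smooth function $G(t,x)$, set
$$\Theta_t(G)=\frac1N\sum_k\big[G_k+\theta(q_k)(G_{k+1}-G_k)\big]\eta_k .$$
This quantity differs from $\pi^N_t(G)$ by $O(1/N)$. It does not jump, and
$$\frac d{dt}\Theta_t(G)=\Theta_t(\partial_tG)+\sum_kN(G_{k+1}-G_k)\,j_k . \tag{5.4}$$
Let $G$ be independent of time. Apply Lemma 4 to the components of $\pm\alpha1_{[s,t]}N(G_{k+1}-G_k)j_k$, with $s,t$ in a grid of mesh $N^{-2}$. Between grid points $\Theta$ varies by $O(1/N)$. Taking $\alpha=\delta^{-1/2}$, we obtain
$$\limsup_N\ \mathbb E\sup_{|t-s|\le\delta}|\Theta_t(G)-\Theta_s(G)|\le C\sqrt\delta .$$
So the laws are tight. Every limit point is concentrated on weakly continuous paths $\rho(t,x)dx$ with values in $\Sigma$, constant total mass, and initial value $\rho_0$.

### 5.4 Local equilibrium

Let $h$ be bounded and local. We show that, along a convergent subsequence and jointly with $\pi^N$,
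$$N^{-1}Z_N(H,h)\longrightarrow\iint H\,\mu_{\rho(t,x)}(h)\,dx\,dt . \tag{5.5}$$
Put $\eta^\ell=\ell^{-1}\sum_{i=1}^\ell\eta_i$. The function $\rho\mapsto\mu_\rho(h)$ is a polynomial, so the two usual replacements suffice. In both we may assume that $H\ge0$ is independent of time.

*One block.* Let $\psi=|\ell^{-1}\sum_{i=1}^\ell\tau_ih-\mu_{\eta^\ell}(h)|$, and let $\Lambda$ be the interval on which it depends. By Lemma 2 and (5.3), replacing $\psi$ by $E[\psi|\mathcal G_\Lambda]$ changes $N^{-1}Z_N(H,\psi)$ by $O(1/N)$ in $L^1$. Given $\mathcal G_\Lambda$, the energies are uniformly permuted and the positions mix by (3.2). Hence $E[\psi|\mathcal G_\Lambda]\to0$ uniformly as $\ell\to\infty$.

*Two blocks.* By Lemma 2, we can write $\nabla\eta=Lg+\sum_yr_y$ componentwise. By (3.5),
$$\hat\eta_0\cdot\tau_z\nabla\eta=L(\hat\eta_0\cdot\tau_zg)-(j_0-j_1)\cdot\tau_zg+\sum_y\hat\eta_0\cdot\tau_zr_y .$$
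When $|z|$ exceeds some $z_0$, each term on the right after the first is odd in one sign. All these terms are bounded uniformly in $z$. Let $n=\lfloor\delta N\rfloor$ with $\delta$ small, and let $c(z)=N^{-1}\mathbb EZ_N(H,\hat\eta_0\cdot\eta_z)$. Dynkin's formula and (5.2) give
$$|c(z+1)-c(z)|\le C/N\qquad\text{for } z_0<|z|\le n .$$
So there are bounded numbers $c_\pm$ such that $c(z)=c_\pm+O(\delta)$ for $z_0<\pm z\le n$.

Write $\eta^\ell-\eta^n=\sum_ia_i\eta_i$. Then $\sum a_i=0$, $\sum|a_i|\le2$ and $|a_i|\le1/\ell$. Replacing $\eta_i$ by $\hat\eta_i$ changes this sum by $O(1/\ell)$. Therefore
$$N^{-1}\mathbb EZ_N\big(H,|\eta^\ell-\eta^n|^2\big)=(c_++c_-)\sum_{i<i'}a_ia_{i'}+O(\delta+1/\ell)=O(\delta+1/\ell),$$
because $2\sum_{i<i'}a_ia_{i'}=-\sum a_i^2$. Letting $N\to\infty$, then $\ell\to\infty$ and $\delta\to0$, proves (5.5).

### 5.5 The limit equation

Let $\rho$ be distributed according to a limit point, and define the distribution $\mathcal J=-\partial_tm$. Take $H\in C_c^\infty((0,T)\times(0,1))$. By (5.4) with $G=-\int_x^1H$, and by (5.2), $Z_N(H,j)$ converges to $\mathcal J(H)$. By summation by parts, $Z_N(H,\nabla\eta)$ converges to $\partial_x\rho(H)$.

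Consider finitely many functions $\phi_i=\xi_i\cdot j+\xi_i'\cdot\nabla\eta$ with fluxes $r^i$. Put $\mathcal Z_i=\xi_i\cdot\mathcal J+\xi'_i\cdot\partial_x\rho$. Apply Lemma 4 to $\sum_iH_i(t,k/N)\tau_kr^i$, for finitely many choices of the family $(H_i)$, and pass to the limit with (5.3) and (5.5). Monotone convergence over a countable dense set of choices gives
$$\mathbb E\sup_{(H_i)}\Big\{\sum_i\mathcal Z_i(H_i)-\frac1{2\lambda}\iint\Big\|\sum_iH_i(t,x)\,r^i\Big\|_{\rho(t,x)}^2dx\,dt\Big\}\le C_0. \tag{5.6}$$
Taking a single $\phi_i$ shows that $\mathcal J$ and $\partial_x\rho$ are in $L^2$, with square integrable norms. The supremum may therefore be taken over all $H_i\in L^2$.

Fix $\xi$, $\delta>0$ and a compact subset $K$ of an open face of $\Sigma$. For fixed $r$, the norm $\|r\|_\rho$ is continuous in $\rho$. By Proposition 3 and compactness, we can partition $K$ into finitely many Borel sets $K_i$, and choose points $\rho_i\in K$, such that:

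- $|D-D(\rho_i)|\le\delta$ on $K_i$;
- $\phi_i=\xi\cdot(j+D(\rho_i)\nabla\eta)$ has a flux $r^i$ with $\|r^i\|_\rho\le\delta$ for all $\rho\in K_i$.

Choose $H_i=\lambda\delta^{-2}\mathcal Z_i\,1\{\rho(t,x)\in K_i\}$ in (5.6). These functions have disjoint supports, so
$$\mathbb E\sum_i\iint_{\{\rho\in K_i\}}\mathcal Z_i^2\le2C_0\delta^2/\lambda .$$
Letting $\delta\to0$ gives $\mathcal J=-D(\rho)\partial_x\rho$ almost everywhere on $\{\rho\in K\}$. Countably many such sets $K$ cover $\Sigma$, which proves the first claim.

### 5.6 Uniqueness for two energies

Let $\Psi(\rho)=\int_0^\rho D$, which is increasing and Lipschitz. A weak solution satisfies $\partial_tm=\partial_x\Psi(\rho)$. For two solutions, $m-m'$ vanishes at $x=0$ and $x=1$. Hence
$$\frac d{dt}\,\frac12\int_0^1(m-m')^2dx=-\int_0^1\big(\Psi(\rho)-\Psi(\rho')\big)(\rho-\rho')\,dx\le0 .$$
This gives uniqueness, and the second claim follows. $\square$

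## 6 Proof of Proposition 3

### 6.1 Method

Fix $\rho$. Let $\mathcal K\subset L^2(\mu_\rho)$ be the subspace of functions odd in $\sigma_0$. Let $\mathcal N\subset\mathcal K$ be the space of fluxes of the zero function. The fluxes of a function $\phi$ form a coset of $\mathcal N$, and so define a class $[\phi]\in\mathcal K/\overline{\mathcal N}$. The main step is the following Liouville property.

**Lemma 5.** *If $\omega\in\mathcal K$ is orthogonal to $\mathcal N$ and to the components of $j$, then $\omega=0$.*

Such an $\omega$ describes the odd part of a function $V$ on the infinite chain which is annihilated by $L^*$. We cut $V$ off to a box of size $\ell$. Its dissipation in the box is of order $\ell\|\omega\|^2$, and equals a boundary term. We then show that this boundary term is $o(\ell)$.

The identification of the boundary term follows Varadhan's treatment of closed forms [V, KL]. Averaged conditional expectations were used as cutoffs by Giunti, Gu and Mourrat [GGM] for reversible systems. Here Lemma 2 replaces the ellipticity of the noise, and the identity (6.5) below replaces the sector condition.

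### 6.2 Local potentials

Let $\omega$ be as in Lemma 5, and put $\omega_y=\tau_y\omega$. If $\phi$ has flux $r$, set $W(\phi)=\langle\omega,r\rangle$. This does not depend on the choice of $r$, and $W(Lg)=0$ for $g\in\mathcal D$.

By Lemma 2 and the Riesz theorem, for each interval $\Lambda$ there is a unique $V_\Lambda\in L^2$ with $E[V_\Lambda|\mathcal G_\Lambda]=0$ such that
$$\langle V_\Lambda,\phi\rangle=W(\phi)\qquad\text{for all bounded local }\phi\text{ with }E[\phi|\mathcal G_\Lambda]=0 .$$
For $\Lambda'\subset\Lambda$ and $y\in\Lambda$, it satisfies
$$V_\Lambda-E[V_\Lambda|\mathcal G_{\Lambda'}]=V_{\Lambda'},\qquad\|V_{\Lambda'}\|\le C_{|\Lambda'|},\qquad O_yV_\Lambda=\omega_y. \tag{6.1}$$

Take $\Lambda=[-3\ell,3\ell]$ and $\Lambda_1=[-2\ell,2\ell]$, and put
$$V=E[V_\Lambda|X_{\Lambda_1}],\qquad H=E[V_\Lambda|\eta_{\Lambda_1}].$$
Let $\mathsf t_k$ exchange the energies at $k$ and $k+1$, keeping positions and signs. We claim that
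$$\|V-H\|\le C\sqrt\ell,\qquad\|H\|\le C\ell^{3/2},\qquad\|H\circ\mathsf t_k-H\|\le C\quad(k,k+1\in\Lambda_1). \tag{6.2}$$

*The energies.* The map $\mathsf t_k$ preserves $\mu_\rho$ and fixes every $\mathcal G_{\{k,k+1\}}$-measurable function. So (6.1) gives $\|V_\Lambda\circ\mathsf t_k-V_\Lambda\|\le C$ for $k,k+1\in\Lambda$. This bound passes to $H$, and also to $U=E[V_\Lambda|\eta,X_{\Lambda^c}]$.

The spectral gap of the interchange process on a graph equals that of the random walk [CLR]. On a path with $n$ vertices it is thus at least $c/n^2$. Since $E[U|\mathcal G_\Lambda]=0$, we get
$$\|H\|^2\le\|U\|^2\le C\ell^2\sum_k\|U\circ\mathsf t_k-U\|^2\le C\ell^3 .$$

*The positions and signs.* Let $E_k$ be the conditional expectation given $\eta$, $X_{\Lambda^c}$ and $(q_i,\sigma_i)_{i\le k}$. Put $d_k=\|(E_k-E_{k-1})V_\Lambda\|$, so that $\|V_\Lambda-U\|^2=\sum_{k\in\Lambda}d_k^2$. Choose $n$ with $(n+1)\beta^n\le1/4$.

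Let $V'=E[V_\Lambda|\mathcal G_{[k,k+n-1]\cap\Lambda}]$. By (6.1), $\|V_\Lambda-V'\|\le C$. The function $V'$ does not depend on the positions and signs in this block. So (3.2) and (3.3) give
$$\|(E_k-E_{k-1})V'\|^2\le\beta^n\|(E_{k+n}-E_{k-1})V'\|^2 .$$
It follows that $d_k\le C+\frac12\max_id_i$. Hence $d_k\le C$ for all $k$, and $\|V_\Lambda-U\|\le C\sqrt\ell$.

Finally, $U$ depends only on positions at distance at least $\ell$ from $\Lambda_1$. By (3.2) and (3.3), $\|E[U|X_{\Lambda_1}]-H\|\le C\beta^{\ell/2}\|U\|$. This proves (6.2).

### 6.3 Cutting the chain

Put a wall at $s$ in cell $b$. Let $E_s$ be the conditional expectation given the group of particles on its left, and let $M^+=\int\chi(s)E_s\,ds$. Define
$$f_b=E[f|X_i,\ i\le b],\qquad\bar f_s=E[f|X_i,\ i<b;\ q_b>s],\qquad\Delta f=f_b-\bar f_{q_b}.$$
Thus $E_sf=f_b$ on $\{q_b<s\}$, and $E_sf=\bar f_s$ on $\{q_b>s\}$. The conditional probability of $\{q_b>s\}$ is bounded below for $s\in I$. Hence $\|\chi(q_b)^{1/2}\Delta f\|\le C\|f\|$.

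We claim that, for $f,g\in\mathcal D$,
$$\langle M^+f,Ag\rangle+\langle Af,M^+g\rangle=E\big[p_b\chi(q_b)\,\Delta f\,\Delta g\big]. \tag{6.3}$$
Along the flow with the wall, $f$ has derivative $Af$, and it jumps by $f\circ F_b-f$ at each hit of the wall. Average over the right group, which is stationary and independent of the left one. Let $\varpi$ be the density of $q_b$. We obtain the following description of $E_sf$ along the flow.

- On $\{q_b<s\}$, it has derivative $E_sAf$, and it jumps by $f_b\circ F_b-f_b$ at each hit.
- On $\{q_b>s\}$, the hits are averaged out. It has no jumps, and its derivative is
$$E_sAf+\frac{\varpi(s)}{\mu_\rho(q_b>s)}\,E[p_bf_b\,|\,X_i,\ i<b;\ q_b=s].$$

The balance identity for the product $E_sf\,E_sg$ now gives, for almost every $s$,
$$\langle E_sf,Ag\rangle+\langle Af,E_sg\rangle=\varpi(s)\,E\big[p_b(f_bg_b-f_b\bar g_s-\bar f_sg_b)\,\big|\,q_b=s\big].$$
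The term $p_b\bar f_s\bar g_s$ has mean zero and may be added. Integrating against $\chi(s)$ yields (6.3).

Since $\mathcal D$ is a core, (6.3) shows that $M^+$ preserves the domain of $A$. It also shows that $B^+=M^+A-AM^+$ is the bounded symmetric operator whose form is the right side of (6.3). Define $M^-$ and $B^-$ by reflection, with a wall in a cell $a<b$.

By Subsection 3.4, $M^-$ and $M^+$ commute. Their product $M$ is an average of conditional expectations given the group between the walls. It is therefore nonnegative, it commutes with flips, and its range consists of functions of $X_{[a,b]}$. Moreover
$$B:=MA-AM=M^-B^++B^-M^+$$
is bounded and symmetric.

### 6.4 Proof of Lemma 5

Let $D_b=E[H|\eta_i,\ i\le b]-E[H|\eta_i,\ i<b]$. These functions are orthogonal. By (6.2), we can choose $b\in[\ell,2\ell-2]$ with $\|D_b\|\le C\ell$. Choose $a\in[-2\ell+2,-\ell]$ in the symmetric way.

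**1. The energy identity.** For every function $g$ of $X_{[a,b]}$ in the domain of $A$,
$$\langle V,Lg\rangle=0. \tag{6.4}$$
Indeed, for $g\in\mathcal D$ depending on $X_{[a-1,b+1]}$, (3.4) gives $\langle V,Lg\rangle=W(Lg)=0$. The general case follows by truncating $g$ and averaging it along the flow over a short time.

For $g\in\mathcal D$, apply (6.4) to $Mg$. This gives
$$\langle MV,Ag\rangle=-\lambda\langle V,SMg\rangle+\langle V,Bg\rangle .$$
The operators $SM$ and $B$ are bounded and symmetric. Hence $MV$ is in the domain of $A$, and $AMV=\lambda SMV-BV$. Now take $g=MV$ in (6.4), and use $O_yV=E[\omega_y|X_{\Lambda_1}]$. We obtain
$$4\lambda\sum_{y=a}^b\langle\omega_y,M\omega_y\rangle=-\langle V,BV\rangle . \tag{6.5}$$
For $|y|\le\ell/2$, martingale convergence gives $\langle\omega_y,M\omega_y\rangle\ge\|\omega\|^2-o(1)$ as $\ell\to\infty$. All other terms are nonnegative. So it suffices to prove that $\langle V,BV\rangle=o(\ell)$.

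**2. The boundary term.** By symmetry we treat only
$$\langle M^-V,B^+V\rangle=E\big[p_b\chi(q_b)\,\Delta V\,\Delta M^-V\big].$$
Since $p_b$ is odd in $\sigma_b$, this equals
$$E\big[p_b\chi(q_b)\,(O_b\Delta V)\,\Delta M^-V\big]+E\big[p_b\chi(q_b)\,(O_b\Delta M^-V)\,\Delta V\big].$$
Both $O_b\Delta V$ and $O_b\Delta M^-V$ differ from $E[\omega_b|X_i,\ i\le b]$ by $o(1)$ in $L^2$, again by martingale convergence.

On the support of $\chi(q_b)$ we have $\Delta H=D_b$ and $\Delta M^-H=M^-D_b$. By (6.2), replacing $V$ by $H$ in $\Delta V$ and $\Delta M^-V$ costs $O(\sqrt\ell)$. The operator $M^-$ is symmetric. Since $b-a\to\infty$, it changes $\tau_bf$ by $o(1)$ for each fixed $f\in L^2$. Altogether,
$$\langle M^-V,B^+V\rangle=2\ell\,E\big[p_0\chi(q_0)\,\omega\,Y_\ell\big]+o(\ell),\qquad Y_\ell=\ell^{-1}\tau_{-b}D_b .$$

The functions $Y_\ell$ are bounded in $L^2$ and depend only on $(\eta_i)_{i\le0}$. By (6.2), $\|Y_\ell\circ\mathsf t_k-Y_\ell\|\le C/\ell$ for each fixed $k\le-2$. Any weak limit point $Y$ is thus invariant under finite permutations of $(\eta_i)_{i<0}$. By the Hewitt–Savage law, $Y$ depends on $\eta_0$ only, so $Y=\xi\cdot\eta_0$ for some $\xi$. Then
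$$E[p_0\chi(q_0)\,\omega\,Y]=\langle\omega,\xi\cdot j\rangle=0 .$$
The boundary term is therefore $o(\ell)$, and $\omega=0$. $\square$

### 6.5 The diffusion matrix

Let $\mathsf C$ be the covariance matrix of $\eta_0$. Let $T_\rho$ be the space of vectors with zero sum that are supported on the support of $\rho$. Then $\mathsf C$ is positive definite on $T_\rho$. Put $\bar j=p_0\chi(q_0)(\eta_0-\rho)$. By (3.5), $\bar j$ and $j$ have the same fluxes. Also $\|\xi\cdot\bar j\|^2\le C\,\xi\cdot\mathsf C\xi$.

For a local function $g$, set $\partial g=\sum_kO_0\tau_kg$, which is a finite sum. Suppose that $\xi\cdot\bar j+\xi'\cdot\nabla\eta$ is written as in (5.1). Then, for every vector $\zeta$,
$$2\lambda\|\partial g\|^2=\langle\partial g,\,r-\xi\cdot\bar j\rangle,\qquad\zeta\cdot\mathsf C\xi'=-\langle\partial g,\,\zeta\cdot\bar j\rangle . \tag{6.6}$$
For the first identity, take the scalar product of (5.1) with $\sum_{|k|\le n}\tau_kg$, for $n$ large. The term $Ag$ drops out by antisymmetry, and the term $\nabla\eta$ by telescoping. For the second, take the scalar product with $\sum_{|k|\le n}k\,\zeta\cdot\hat\eta_k$, where $\eta$ is replaced by $\eta-\rho$ in the definition of $\hat\eta$. This function does not depend on the signs. By (3.5), its derivative is $\sum_k\tau_k\zeta\cdot\bar j$, up to edge terms orthogonal to $g$.

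With $\xi=0$, the first identity gives $2\lambda\|\partial g\|\le\|r\|$. The second, with $\zeta=\xi'$, then gives
$$\|[\xi'\cdot\nabla\eta]\|\ge c\,(\xi'\cdot\mathsf C\xi')^{1/2}. \tag{6.7}$$
By Lemma 5, the classes $[\xi\cdot j]$ span $\mathcal K/\overline{\mathcal N}$. They vanish for $\xi\perp T_\rho$, so this space has dimension at most $\dim T_\rho$. In view of (6.7), both $\xi\mapsto[\xi\cdot\nabla\eta]$ and $\xi\mapsto[\xi\cdot j]$ are isomorphisms from $T_\rho$ onto it.

There is thus a unique matrix $D(\rho)$, mapping $T_\rho$ to itself and vanishing on $T_\rho^\perp$, such that
$$[\xi\cdot(j+D(\rho)\nabla\eta)]=0\qquad\text{for all }\xi .$$
It is invertible on $T_\rho$.

A flux with small norm at $\rho$ has small norm at all nearby $\rho'$. If $\rho'$ lies in the same open face, the class of $\xi\cdot(D(\rho)-D(\rho'))\nabla\eta$ is then small at $\rho'$. By (6.7), $D$ is continuous on that face.

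Finally let $N'=2$ and $0<\rho<1$, and treat $\eta$ as a scalar with variance $\mathsf C=\rho(1-\rho)$. If $\bar j+d\,\nabla\eta$ is written as in (5.1), then (6.6) gives
$$d\,\mathsf C=2\lambda\|\partial g\|^2-\langle\partial g,r\rangle,\qquad2\lambda\|\partial g\|\le\|\bar j\|+\|r\|. \tag{6.8}$$
Take $d=D(\rho)$ and let $\|r\|\to0$. We get $0\le D(\rho)\le C$, and $D(\rho)\ne0$ by invertibility. $\square$

## 7 The dynamics between walls

### 7.1 Convergence to equilibrium

Consider the group of particles between two walls. A *sector* is obtained by fixing the sides of the two boundary particles and the number of particles of each energy in the group. Let $P_t$ be the semigroup in a sector. In this subsection, norms refer to the uniform probability measure on the sector.

**Lemma 6.** *The following bounds hold. The constants depend on the distance between the two cells, and are uniform in the wall positions and in $\epsilon\le\epsilon_0<1/2$.*

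1. *For all $f$, $\|P_tf\|_\infty\le Ce^{-ct}\|f\|_\infty+C\|f\|_1$.*
2. *If $f$ has mean zero, then $\|P_tf\|_2\le Ce^{-c\epsilon t}\|f\|_2$.*

*Moreover, for fixed $\epsilon$ and $f$ of mean zero, $\|P_tf\|_\infty$ decays exponentially.*

*Proof.* For each particle, choose an interval $I_k$ of length $\kappa$, centered at $\frac12+2\kappa$ or $\frac12-2\kappa$, within its allowed range. The concentric open interval $I_k^+$ of length $2\kappa$ lies in the core and contains no wall. For an ordering $\mathbf e$ of the energies, let $\nu_{\mathbf e}$ be the law with uniform signs and with positions uniform on $\prod I_k$.

A particle in $I_k$ can be *parked* for any duration $t\in[t_1,t_2]$, where $t_1$ is a large constant and $t_2$ is any fixed time. By this we mean that, on the event that it stays in $I_k^+$, its law at time $t$ dominates a constant times the uniform law on $I_k$ with both signs. To see this, prescribe a zigzag path with boundedly many flips and let the flip times vary slightly. The final position is an affine function of the last flip time, with slope twice the speed in absolute value.

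We claim that there are $T_0$ and $c$ such that
$$P_{T_0}(X,\cdot)\ge c\,\nu_{\mathbf e(X)}\qquad\text{for some ordering }\mathbf e(X), \tag{7.1}$$
and, for all $\mathbf e$ and $k$,
$$P_{T_0}(X,\cdot)\ge c\,\nu_{\mathbf e}+c\epsilon\,\nu_{\mathbf e^k}\qquad\text{if }X\in\operatorname{supp}\nu_{\mathbf e}. \tag{7.2}$$

For (7.1), require that the clock of each particle not ring until it enters $I_k$, and park it afterwards. By Subsection 3.1, each particle collides at most once before entering $I_k$. So all particles are parked after a bounded time. The same argument applies when collisions are switched off, and the ordering is then unchanged.

For (7.2), the first term comes from parking all particles. For the second, release particles $k$ and $k+1$ towards each other. Choose the release times so that, from the centers of their intervals, they would reach the adjacent ends of their cells simultaneously. With probability at least $c\epsilon$, their free arrival times differ by less than $\epsilon/\sqrt{2\mathsf e_{N'}}$. They then collide once, and we park them on their return.

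By (7.1), $\|P_{T_0}f\|_\infty\le(1-c)\|f\|_\infty+C\|f\|_1$. Iterating gives the first bound. Chaining (7.1) and (7.2) gives Doeblin's condition for fixed $\epsilon$, and hence the last statement.

For the second bound, write $P=P_{T_0}$ and $m_{\mathbf e}=\nu_{\mathbf e}(Pf)$. The adjoint $P^*=RPR$ also satisfies (7.1) and (7.2). We have
$$Q:=\|f\|_2^2-\|Pf\|_2^2=\iint\big(f(Y)-Pf(X)\big)^2P^*(Y,dX)\,dY .$$
By Jensen's inequality, (7.1) shows that $f$ is within $C\sqrt Q$ in $L^2$ of a function taking its values among the $m_{\mathbf e}$. Likewise, (7.2) gives $\epsilon(m_{\mathbf e}-m_{\mathbf e^k})^2\le CQ$. Adjacent exchanges connect all orderings. Hence $\|f\|_2^2\le CQ/\epsilon$ when $f$ has mean zero. $\square$

### 7.2 Proof of Lemma 2

Put walls in the two cells adjacent to $\Lambda$. Put two more walls farther out, one on each side, beyond all sites on which $\phi$ depends. Let $s\in I^4$ be their positions, and let $P^s_t$ be the semigroup.

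The three groups between the outer walls evolve independently. For any state of the other particles, $\phi$ has mean zero in each sector of the middle group. The semigroups of the other groups are contractions. By Lemma 6, the local function
$$g^s=-\int_0^\infty P^s_t\phi\,dt$$
is therefore bounded uniformly in $s$, and $\|g^s\|_\rho\le C_{|\Lambda|}\|\phi\|_\rho$. It is Lipschitz along the flow with walls, with derivative $\phi-\lambda Sg^s$.

At the wall in cell $k$, let $g^s_-$ and $g^s_+$ be the limits of $g^s$ from the left and from the right. Since $g^s$ is continuous under reflection at the wall, neither limit depends on $\sigma_k$. Along a trajectory of the flow without walls, $g^s$ has the same derivative as before. In addition, it jumps by $\sigma_k(g^s_+-g^s_-)$ whenever $q_k$ crosses $s_k$.

Now average over the walls, and set $g=\int g^s\prod_i\chi(s_i)\,ds$. The change of variables $s_k=q_k(t)$ turns the jumps into a bounded derivative. So $g\in\mathcal D$, and
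$$\phi=Lg+\sum_kr_k,\qquad r_k=-p_k\chi(q_k)\int\big(g^s_+-g^s_-\big)\Big|_{s_k=q_k}\prod_{i\ne k}\chi(s_i)\,ds_i ,$$
where $k$ runs over the four cells. Each $r_k$ is bounded, local and odd in $\sigma_k$.

It remains to bound the boundary values. Let $\psi=\sigma_k\vartheta(q_k)1\{q_k<s_k\}$, where $\vartheta$ vanishes on $[0,\epsilon]$ and increases linearly to $1$ at $s_k$. Along the flow with walls, $\psi(g^s)^2$ jumps only when particle $k$ hits its wall from the left. It then drops by $2(g^s_-)^2$. The balance identity gives
$$E\big[(g^s_-)^2\,\big|\,q_k=s_k\big]\le C\Big|E\big[(g^s)^2A\psi+2\psi g^s(\phi-\lambda Sg^s)\big]\Big| .$$
For $y\ne k$ we have $O_y(\psi g^s)=\psi O_yg^s$. Hence
$$|\langle\psi g^s,Sg^s\rangle|\le2\|g^s\|^2+2\sum_y\|O_yg^s\|^2=2\|g^s\|^2-\lambda^{-1}\langle g^s,\phi\rangle .$$
The same argument applies to $g_+^s$. The flux therefore satisfies
$$\|r\|_\rho\le C\Big(\sup_s\|g^s\|_\rho+\|\phi\|_\rho\Big). \tag{7.3}$$
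The constant does not depend on the cells chosen for the walls, and is uniform in $\epsilon\le\epsilon_0$. This proves the lemma. $\square$

## 8 Proof of Theorem 3

Here $N'=2$, $\eta_k\in\{0,1\}$ and $\epsilon\le1/4$. Constants depend neither on $\epsilon$ nor on $\rho$. Let $u,w,\Gamma_\epsilon$ be given by Lemma 1.

### 8.1 An approximate corrector

Let $t_*(X_0,X_1)$ be the time to the nearest collision, past or future, of the isolated pair under the deterministic flow. Put $\psi=(1-2t_*/t_0)_+$. Where $\psi>0$, both particles lie in the halves of their cells that face each other. So $\psi\in\mathcal D$, $|A\psi|\le C$, and $\psi=1$ at collisions of the pair. Comparison with (4.1) and its time reversal shows that, for a fixed state of one particle, the set $\{\psi>0\}$ has measure $O(\epsilon)$ in the other.

Define
$$g_0=\theta(q_0)\eta_0+u\,\nabla\eta\,(1-\tau_{-1}\psi)(1-\tau_1\psi).$$
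This function is continuous at collisions of $(0,1)$ by Lemma 1, and at the other collisions thanks to the cutoffs. Thus $g_0\in\mathcal D$, and
$$Lg_0=j+w\nabla\eta+z .$$
Each term of the remainder $z$ is bounded, up to a flip, by $C(|u|+|Au|)$ times the indicator of $\{\tau_{-1}\psi>0\}$ or of $\{\tau_1\psi>0\}$. Integrate first over the outer particle, and then use Lemma 1. This gives $\|z\|_\infty\le C$ and $\|z\|_1\le C\epsilon^2$. We have found that
$$j+\epsilon\Gamma_\epsilon\nabla\eta=Lg_0+\phi,\qquad\phi=(\epsilon\Gamma_\epsilon-w)\nabla\eta-z .$$
The function $\phi$ depends on the sites $-1,\dots,2$, and it vanishes when $\eta_0=\eta_1$. By (3.4), $E[\phi|\mathcal G_\Lambda]=0$ for $\Lambda=[-2,3]$.

### 8.2 The flux of the remainder

Apply the construction of Subsection 7.2 to $\phi$. Only the middle group matters, and we work in one of its sectors. There $\|\phi\|_\infty\le C$ and $\|\phi\|_2\le C\epsilon$.

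The function $(\epsilon\Gamma_\epsilon-w)\nabla\eta$ is $O(\epsilon)$, and it has mean zero for the uncoupled dynamics. That dynamics mixes exponentially by (7.1). Up to time $\tau$, it agrees with the coupled one with probability $1-O(\epsilon\tau)$. Taking $\tau=C\log(1/\epsilon)$ with $C$ large, we get
$$\|P_\tau\phi\|_1\le C\epsilon(e^{-c\tau}+\epsilon\tau)+C\epsilon^2\le C\epsilon^2\tau .$$
The first bound of Lemma 6 then gives $\|P_{2\tau}\phi\|_\infty\le C\epsilon^2\tau$. The second gives
$$\|g^s\|_2\le2\tau\|\phi\|_2+C\epsilon^{-1}\|P_{2\tau}\phi\|_2\le C\epsilon\tau .$$
Both $\phi$ and $g^s$ vanish in sectors containing a single energy. The other sectors have total probability at most $C\rho(1-\rho)$. By (7.3), $j+\epsilon\Gamma_\epsilon\nabla\eta$ has a flux $r$ with
$$\|r\|_\rho\le C\sqrt{\rho(1-\rho)}\ \epsilon\log(1/\epsilon). \tag{8.1}$$

### 8.3 Conclusion

Write $\bar j+\epsilon\Gamma_\epsilon\nabla\eta$ as in (5.1), with a function $g$ and this flux $r$. Write $\bar j+D_\epsilon(\rho)\nabla\eta$ in the same way, with a function $g'$ and a flux $r'$. Recall that $\mathsf C=\rho(1-\rho)$. The first identity in (6.8) implies
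$$\big|\sqrt{\epsilon\Gamma_\epsilon\mathsf C}-\sqrt{2\lambda}\,\|\partial g\|\big|\le C\|r\|,\qquad\big|\sqrt{D_\epsilon(\rho)\mathsf C}-\sqrt{2\lambda}\,\|\partial g'\|\big|\le C\|r'\| .$$
Applying (6.6) to the difference of the two representations gives $2\lambda\|\partial g-\partial g'\|\le\|r-r'\|$. Let $\|r'\|\to0$ and use (8.1). We obtain
$$\sup_{0<\rho<1}\Big|\sqrt{D_\epsilon(\rho)/\epsilon}-\sqrt{\Gamma_\epsilon}\Big|\le C\sqrt\epsilon\,\log(1/\epsilon).$$
Since $\Gamma_\epsilon\to\Gamma$, the theorem follows. $\square$
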